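\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Random Euclidean Capacitated Vehicle Routing in the Critical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unit-demand vehicle routing with capacity $k$ on $n$ independent uniform points of the unit square. All results hold asymptotically almost surely.

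Mathieu and Zhou showed that iterated tour partitioning (ITP) is not asymptotically optimal for one particular depot and $k=\sqrt n$. We show that this happens for every depot whenever $k/\sqrt n\to\kappa\in(0,\infty)$. With Karp's tour, the approximation ratio is $1+\Theta(\min\{\kappa,1/\kappa\})$, and we find its exact first-order term for large $\kappa$. For a central depot and $\kappa=2$ the ratio is at least $1.07$. The main step is to prove that, for large $\kappa$, radial travel inside the square is free to first order. This also disproves the conjecture of Nie and Zhou that their sweep algorithm is an approximation scheme on random instances.

In the other direction, we show that ITP has ratio at most $0.48+\alpha$ for every depot, every capacity and every $\alpha$-approximate tour. As $\alpha\to1$, the bound of Mathieu and Zhou is $1.915$, and the best previous bound, due to Nie and Zhou, is $1.55$.
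\end{abstract}

\section{Introduction}

\paragraph{Unit-Demand Euclidean CVRP.}
An instance of the \emph{capacitated vehicle routing problem (CVRP)} consists of a set $V$ of $n$ customers in the plane, a depot $O$, and an integer capacity $k$. A \emph{route} is a closed walk from $O$ that serves at most $k$ customers. The task is to serve all customers by routes of least total Euclidean length. This length is denoted by $\OPT$.

\paragraph{ITP Algorithm.}
\emph{Iterated tour partitioning}~\cite{HR,AG} starts from a traveling salesman tour $T$ on $V\cup\{O\}$. It cuts $T$ into blocks of $k$ consecutive customers, of which the first and last may be shorter, and joins both ends of each block to $O$. Of the $k$ possible offsets it keeps the best, whose cost we denote by $\ITP(T)$. If $T$ is $\alpha$-approximate, then $\ITP(T)\le(1+\alpha)\OPT$.

\paragraph{Random Setting.}
Throughout, $V$ consists of $n$ independent uniform points of $K=[0,1]^2$, and the depot $O\in\mathbb R^2$ is fixed. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$. We write $\mu$ for the mean distance from $O$ to a uniform point of $K$, $d$ for the distance from $O$ to $K$, and $\beta$ for the Beardwood--Halton--Hammersley constant.

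Haimovich and Rinnooy Kan~\cite{HR} proved that ITP with a near-optimal tour is near-optimal if $k/\sqrt n$ tends to $0$ or to $\infty$. They asked about the range in between. Mathieu and Zhou~\cite{MZ} showed that for $k=\sqrt n$ and $O=(\frac12,-1000)$ the ratio can be as large as $1+c_0$, where their proof gives some $c_0<10^{-7}$. Our first result covers the whole range and every depot. Like theirs, it uses Karp's tour (Section~\ref{sec:prelim}), which is a.a.s.\ $\alpha$-approximate for every $\alpha>1$.

\begin{theorem}\label{thm:lower}
Let $k/\sqrt n\to\kappa\in(0,\infty)$, and let $T$ be Karp's tour.
\begin{enumerate}
\item[(a)] There are constants $c,C>0$, depending only on $O$, such that a.a.s.
\[1+c\min\{\kappa,1/\kappa\}\le \ITP(T)/\OPT\le 1+C\min\{\kappa,1/\kappa\}.\]
\item[(b)] For every $O$ and $\eps>0$, if $\kappa$ is large enough, then a.a.s.
\[\left|\frac{\ITP(T)}{\OPT}-1-\frac{2(\mu-d)}{\beta\kappa}\right|\le\frac\eps\kappa.\]
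\item[(c)] If $O=(\frac12,\frac12)$ and $\kappa=2$, then $\ITP(T)/\OPT\ge1.07$ a.a.s.
\end{enumerate}
\end{theorem}

ITP pays about $(\beta+2\mu/\kappa)\sqrt n$. Part~(b) follows from the next theorem, which says that an optimal solution pays, to first order, only for the radial travel outside the square.

\begin{theorem}\label{thm:opt}
For every $O$ and $\eps>0$ there is $\kappa_0$ such that, if $k/\sqrt n\to\kappa\in[\kappa_0,\infty)$, then a.a.s.
\[\left|\frac{\OPT}{\sqrt n}-\beta-\frac{2d}{\kappa}\right|\le\frac\eps\kappa.\]
\end{theorem}

The \emph{sweep algorithm} of Nie and Zhou~\cite{NZ} sorts the customers by polar angle around $O$, splits them into groups of $Mk$ consecutive customers, and solves each group near-optimally. They conjectured that, for any fixed depot, any capacity and any $\eps>0$, a suitable constant $M$ makes it a $(1+\eps)$-approximation a.a.s. The conjecture is false.

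\begin{theorem}\label{thm:sweep}
Let $O\notin K$, and let $k/\sqrt n\to\kappa$ for a sufficiently large constant $\kappa$. There is $c>0$ such that, for every constant $M$, the sweep algorithm a.a.s.\ pays at least $(1+c)\OPT$, even if it solves each group optimally.
\end{theorem}

As for upper bounds, Bompadre, Dror and Orlin~\cite{BDO} bounded the ratio of ITP by $0.995+\alpha$, and Mathieu and Zhou~\cite{MZ} by $0.915+\alpha$. Nie and Zhou~\cite{NZ} proved a ratio of $1.55$ for the sweep algorithm, and observed that their analysis also applies to ITP. We improve on this.

\begin{theorem}\label{thm:upper}
Let $O\in\mathbb R^2$ be fixed, let $k=k(n)\in[1,n]$ be arbitrary, and let $\alpha\ge1$ be constant. A.a.s., every $\alpha$-approximate traveling salesman tour $T$ on $V\cup\{O\}$ satisfies $\ITP(T)\le(0.48+\alpha)\OPT$.
\end{theorem}

\begin{remark}
We do not determine the worst ratio over all depots and capacities. As $\alpha\to1$, our results place it in $[1.07,1.48]$. We also do not settle whether the sweep algorithm is near-optimal when $O\in K$.
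\end{remark}

\subsection{Other Related Work}

\paragraph{Approximation Schemes.}
The Euclidean traveling salesman problem has a PTAS~\cite{Arora,Mitchell}, so any $\alpha>1$ is attainable in polynomial time. For the Euclidean CVRP, Das and Mathieu~\cite{DM} gave a quasi-polynomial scheme, and Sitters~\cite{Sitters} gave one running in time $n^{O(\log\log n)}$. A recent preprint of Friggstad et al.~\cite{FGMRS} presents a PTAS. Our results concern the value of the optimum and the performance of two much simpler algorithms.

\paragraph{Probabilistic Analyses.}
For fixed $k$, Rhee~\cite{Rhee} showed that the optimum exceeds the radial cost by a term asymptotically proportional to $\sqrt n$. Daganzo~\cite{Daganzo} estimated the cost of routes that follow elongated zones directed at the depot. We only use the classical bounds on $\beta$; the latest ones are due to Dong and Cao~\cite{DC}. Jacobsen, Read and Saleur~\cite{JRS} conjectured that the optimal tour on random points is a conformally invariant fractal. That picture suggests our Lemma~\ref{lem:free}, whose proof does not rely on it.

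\subsection{Overview of Techniques}

Our lower bounds on the ratio develop the \emph{mixed tours} of~\cite{MZ}, which serve customers on their way to and from the depot. We introduce a function $h(\rho)$: the cost per unit area of visiting a Poisson process by long walks that cross the region at density $\rho$. Adding straight lines to a tour gives $h(\rho)\le\beta+\rho$, which is what ITP pays. We prove that in fact $h(\rho)\le\beta+o(\rho)$ as $\rho\to0$. The proof is a dichotomy for the optimal tour. If its long arcs have linear displacement, then many of them are almost straight, and they already provide crossing walks. If not, a straight line meets few long arcs, and we can follow the line by moving along these arcs and rarely jumping between them.

For the upper bound, Mathieu and Zhou combine the radial cost with closest-point distances. Nie and Zhou combine the radial cost inside a circle with a tour outside it. We keep their outer tour and cut the inside of the circle into layers. A route either crosses a layer twice, or ends inside or before it. In the second case the route has not yet been charged anything in that layer, so we may charge it the two-nearest-neighbor bound of~\cite{BHH}. The dependence on the depot is handled by Minkowski's inequality.

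\section{Notations and Preliminaries}\label{sec:prelim}

We write $\delta(\cdot,\cdot)$ for Euclidean distance, $|U|$ for the area of a region $U$, and $\TSP(X)$ for the length of a shortest tour through $X$. Let $\ell(x)=\delta(O,x)$ and $\rad=\frac2k\sum_{x\in V}\ell(x)$. If $k/\sqrt n\to\kappa$, then $\rad/\sqrt n\to2\mu/\kappa$ in probability. The Poisson process of intensity $1$ on $\mathbb R^2$ is denoted by $\PP$.

\begin{lemma}[\cite{HR,AG}]\label{lem:classic}
We have $\OPT\ge\max\{\rad,\TSP(V\cup\{O\})\}$. For every tour $T$, ITP uses at most $n/k+2$ routes, and $\ITP(T)\le\rad+\cost(T)$.
\end{lemma}

\begin{lemma}[\cite{BHH}, see also~\cite{Steele}]\label{lem:bhh}
There is a constant $\beta\in[5/8,\,0.9212]$ such that $\TSP(V\cap U)/\sqrt n\to\beta|U|$ in probability for every measurable $U\subseteq K$. For every rectangle $R$, $\TSP(\PP\cap sR)/|sR|\to\beta$ in $L^2$ as $s\to\infty$.
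\end{lemma}

We also need Karp's patching argument~\cite{Karp}.

\begin{lemma}\label{lem:patch}
Let $C$ be a disk or a rectangle of perimeter $p$, and let $\Gamma$ be a closed polygonal walk. Each of $\Gamma\cap C$ and $\Gamma\setminus C$ can be completed to a closed walk by adding length at most $2p$. If $\Gamma$ is a shortest tour through $X$, then $\cost(\Gamma\cap C)\le\TSP(X\cap C)+3p$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ meets $\partial C$. Add $\partial C$, and add a second copy of every other arc of $\partial C$ between consecutive points of odd degree. The result is connected and Eulerian. For the last claim, join a shortest tour through $X\cap C$ to the completion of $\Gamma\setminus C$ by a doubled segment, and compare the resulting walk with $\Gamma$.
\end{proof}

\paragraph{Karp's Tour.}
Divide $K$ into $\lceil n^{1/4}\rceil^2$ equal squares, ordered so that consecutive squares are adjacent. Take a shortest tour in each square, open these tours, and concatenate them in order, starting and ending at $O$. By Lemma~\ref{lem:patch}, the result has length at most $\TSP(V)+O(n^{1/4})$. The next lemma is proved in~\cite{MZ} for one depot and $k=\sqrt n$, by essentially the same argument.

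\begin{lemma}\label{lem:tight}
If $k/\sqrt n\to\kappa\in(0,\infty)$ and $T$ is Karp's tour, then $\ITP(T)/\sqrt n\to\beta+2\mu/\kappa$ in probability.
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:classic}. By the Chernoff bound, a.a.s.\ every square contains $(1+o(1))\sqrt n$ customers. Then any $k$ consecutive customers form a set of diameter $O(n^{-1/4})$. For any offset, ITP deletes $O(\sqrt n)$ edges of length $O(n^{-1/4})$ between customers. Each block $S$ is joined to $O$ by two edges of length at least $\frac1k\sum_{x\in S}\ell(x)-O(n^{-1/4})$. Hence $\ITP(T)\ge\TSP(V)+\rad-O(n^{1/4})$.
\end{proof}

\section{Lower Bound on the Approximation Ratio}

In view of Lemma~\ref{lem:tight}, we need good solutions to the CVRP. We build them from tiles.

A \emph{tile} $(R,j)$ consists of a rectangle $R$, of length $\Lambda$ and width $B$, and an even integer $j\ge2$. Its \emph{terminals} $a,b$ are the midpoints of the two sides of length $B$. Let $F(R,j)$ be the least total length of $j$ walks from $a$ to $b$ that together visit $\PP\cap R$. For $\rho\ge0$, define
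\[h(\rho)=\inf\left\{\frac{\E F(R,j)}{|R|}:\ (R,j)\text{ is a tile with }j\ge\rho B\right\}.\]

\begin{lemma}\label{lem:h}
The function $h$ is nondecreasing and convex, and $h(\rho)\le\beta+\rho$. For $\rho>0$,
\begin{equation}\label{eq:strip}
h(\rho)\le\int_0^1\!\!\int_0^\infty 2(1-y)e^{-z}\sqrt{\rho^2z^2+y^2/\rho^2}\,dz\,dy.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:free}
For every $\eps>0$ there is $\rho_0>0$ such that $h(\rho)\le\beta+\eps\rho$ for all $\rho\in[0,\rho_0]$.
\end{lemma}

A \emph{sector} is a set $S\subseteq K$ of the form $\{x:r_1\le\ell(x)\le r_2\}$ intersected with a cone of angle $\theta$ at $O$. For such a set, let
\[\nu=\frac{r_2^2-r_1^2}{\kappa},\qquad \Psi(S)=\theta\nu r_1+\int_S h\!\left(\frac{\nu}{\ell(x)}\right)dx.\]

\begin{lemma}\label{lem:sector}
Let $k/\sqrt n\to\kappa\in(0,\infty)$. Let $S_1,\dots,S_q$ be fixed sectors with disjoint interiors, and let $U$ be the rest of $K$. For every $\eps>0$, a.a.s.\ there is a solution with at most $(1/\kappa+\eps)\sqrt n$ routes and cost at most
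\[\left(\sum_i\Psi(S_i)+\int_U\Big(\beta+\frac{2\ell(x)}{\kappa}\Big)dx+\eps\right)\sqrt n.\]
\end{lemma}

We prove these lemmas in the next three subsections, and then deduce Theorems~\ref{thm:lower}--\ref{thm:sweep}.

\subsection{Proof of Lemma~\ref{lem:h}}

Monotonicity is immediate. For $h(\rho)\le\beta+\rho$, take a square of side $B\to\infty$ and $j=2\lfloor\rho B/2\rfloor+2$ straight walks. Attach a shortest tour to one of them at cost $O(B)$.

For convexity, take two tiles, of widths $B_1,B_2$ and with $j_1,j_2$ walks. Fill a rectangle of width $B=n_1B_1+n_2B_2$ and length $\Lambda\to\infty$ with $n_i$ rows of copies of tile $i$. Concatenating walks along the rows gives $n_1j_1+n_2j_2$ walks. Reaching the common terminals and visiting the unfilled end costs $O(1)$ in expectation. In the limit, both $j/B$ and the cost per unit area are averages of those of the two tiles, with weights $n_iB_i/B$. These weights are dense in $[0,1]$ and $h$ is monotone, so $h$ is convex.

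Inequality~\eqref{eq:strip} is the strip construction of~\cite{BHH}. Take two long adjacent strips of width $1/\rho$, and visit the points of each from left to right. A step has horizontal length $\rho Z$ and vertical length $Y/\rho$. Here $Z$ is exponential of mean $1$, and $Y$ is independent with density $2(1-y)$ on $[0,1]$. On average there is one step per unit area. \qed

\subsection{Proof of Lemma~\ref{lem:free}}

Suppose that some tile satisfies $\E F(R,j)\le\beta|R|+\eps j\Lambda$. Then $h(\rho_0)\le\beta+\eps\rho_0$ for $\rho_0=j/B$. Convexity and $h(0)\le\beta$ extend this to all $\rho\le\rho_0$. So if the lemma fails, there is $c\in(0,1)$ such that
\begin{equation}\label{eq:assume}
\E F(R,j)\ge\beta|R|+cj\Lambda\qquad\text{for every tile, in every orientation.}
\end{equation}
We assume~\eqref{eq:assume} and derive a contradiction. Two facts about $F$ are needed.

\begin{fact}\label{fact:euler}
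Let $G$ be a connected multigraph drawn in the plane, with all degrees even. If $G$ visits $\PP\cap R$ and contains $j$ edge-disjoint trails from $a$ to $b$, then $F(R,j)\le\cost(G)$.
\end{fact}

\begin{proof}
Since $j$ is even, removing the trails leaves all degrees even. Each remaining component is a closed trail that touches one of the $j$ trails, and we splice it in.
\end{proof}

\begin{fact}\label{fact:var}
If $\Lambda,B\ge1$, then $\operatorname{Var}F(R,j)=O(|R|)$, uniformly in $j$.
\end{fact}

\begin{proof}
Adding a point $x\in R$ to $\PP$ increases $F$ by an amount $D_x$ between $0$ and $2\delta(x,\{a\}\cup(\PP\cap R))$. This distance has uniformly bounded second moment. The Poincar\'e inequality for Poisson processes~\cite[Chapter~18]{LP} states that $\operatorname{Var}F\le\int_R\E D_x^2\,dx$.
\end{proof}

\subsubsection{The Speed of the Optimal Tour}

For an integer $L$, let $Q_L=[0,L]\times[0,cL/4]$, and let $T_L$ be a shortest tour through $\PP\cap Q_L$. (The event that there are fewer than two points is exponentially unlikely and does not affect the estimates below.) Parametrize $T_L$ periodically by arc length as $\gamma(t)$. For a random function $f$ of $t$, write
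\[\langle f\rangle=\frac1{|Q_L|}\,\E\int_0^{\cost(T_L)}f(t)\,dt.\]
Since $\beta<1$, we have $\langle1\rangle\le1$ for large $L$. The function
\[\Delta_L(s)=\big\langle\delta(\gamma(t),\gamma(t+s))\big\rangle\]
is then subadditive and $1$-Lipschitz, and it vanishes at $0$. From now on we restrict $L$ to a subsequence along which $\Delta_L$ converges pointwise to a function $\Delta$. By subadditivity, the \emph{speed}
\[v=\lim_{s\to\infty}\Delta(s)/s=\inf_{s>0}\Delta(s)/s\in[0,1]\]
exists. We show that both $v>0$ and $v=0$ contradict~\eqref{eq:assume}.

\subsubsection{Positive Speed}

Suppose that $v>0$, and fix an integer $N\ge100/(cv)$. Below, $s$ is large, and $L\to\infty$ for fixed $s$. Call a time $t$ \emph{good} if the arc $\gamma[t,t+s]$ has a chord of length at least $vs/2$ and stays within distance $2s/N$ of that chord.

\paragraph{Many times are good.}
Chords have length at most $s$, and $\Delta(s)\ge vs$. So the times whose chord has length at least $vs/2$ have $\langle\cdot\rangle$-measure at least $v/2-o(1)$. For $0<i<N$, let $z_i=\gamma(t+is/N)$ and consider the detour
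\[D_i(t)=\delta(\gamma(t),z_i)+\delta(z_i,\gamma(t+s))-\delta(\gamma(t),\gamma(t+s))\ge0.\]
As $L\to\infty$, the mean $\langle D_i\rangle$ tends to $\Delta(is/N)+\Delta(s-is/N)-\Delta(s)$, which is $o(s)$ as $s\to\infty$. If $z_i$ is at distance at least $s/N$ from the chord, then $D_i(t)\ge\sqrt{s^2+4s^2/N^2}-s\ge s/N^2$. Every point of the arc is within $s/N$ of some $z_i$. By Markov's inequality, for all large $s$ and then all large $L$,
\begin{equation}\label{eq:good}
\langle\mathbf 1_{\rm good}\rangle\ge v/3.
\end{equation}

\paragraph{Few times are good.}
Divide the plane into square cells of side $s/N$. Assign each good $t$ to the pair $(x,y)$ of centers of the cells containing $\gamma(t)$ and $\gamma(t+s)$. Let $R=R(x,y)$ be the rectangle obtained by extending the segment $xy$ by $3s/N$ in each of the four directions. It has width $B=6s/N$, length $\Lambda\ge vs/2$, and perimeter $p=O(s)$. It contains the arc, and its terminals are within distance $B$ of the respective ends of the arc. The choice of $N$ gives $4B\le c\Lambda/2$.

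Only pairs with $0<\delta(x,y)\le2s$ occur. After scaling by $1/s$, their rectangles have finitely many shapes. The number of these pairs whose first cell meets $Q_L$ is at most $C_N|Q_L|/s^2$, where $C_N$ depends only on $N$. All but a fraction $o(1)$ of them, as $L\to\infty$, have $R\subseteq Q_L$.

Let $X$ be the Lebesgue measure of the set of good times assigned to a given pair. By Lemma~\ref{lem:patch},
\[X\le\cost(T_L\cap R)\le\TSP(\PP\cap R)+3p,\]
so $\E X^2=O(s^4)$. Fix $\eps>0$ and let $j=2\lceil\eps s/8\rceil$.

Suppose that $R\subseteq Q_L$ and $X\ge2js$. We can greedily choose $j$ of these times whose arcs do not overlap, because each choice excludes a set of times of measure at most $2s$. Complete $T_L\cap R$ to a closed walk, and join the ends of each chosen arc to the terminals by doubled segments. Fact~\ref{fact:euler} gives
\begin{equation}\label{eq:cheap}
F(R,j)\le\cost(T_L\cap R)+2p+4jB\le\TSP(\PP\cap R)+5p+cj\Lambda/2.
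\end{equation}
On the other hand, with probability tending to $1$ as $s\to\infty$, we have
\[F(R,j)\ge\beta|R|+cj\Lambda-o(s^2)\quad\text{and}\quad\TSP(\PP\cap R)\le\beta|R|+o(s^2).\]
The first bound follows from~\eqref{eq:assume} and Fact~\ref{fact:var}, and the second from Lemma~\ref{lem:bhh}. As $j\Lambda=\Theta(s^2)$, these bounds exclude~\eqref{eq:cheap}. Hence $\mathbb P[X\ge2js]\to0$ as $s\to\infty$, uniformly over $L$ and the pairs with $R\subseteq Q_L$. For large $s$, the Cauchy--Schwarz inequality yields
\[\E X\le2js+\sqrt{\E X^2\cdot\mathbb P[X\ge2js]}\le\eps s^2.\]
The remaining pairs have $\E X=O(s^2)$. Summing over all pairs gives $\langle\mathbf 1_{\rm good}\rangle\le C_N\eps+o(1)$. For small $\eps$ this contradicts~\eqref{eq:good}.

\subsubsection{Zero Speed}

Suppose that $v=0$, and fix $D\ge1$ and $\omega>0$. For every integer $N\ge1$, comparing an arc with an inscribed polygonal path of $N$ steps gives
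\[\langle\diam\gamma[t,t+s]\rangle\le N\Delta_L(s/N)+s/N.\]
So for all large $s$ and then all large $L$, the left side is at most $\omega s$. Starting at a uniformly random point, cut $T_L$ into $\lceil\cost(T_L)/s\rceil$ arcs of length at most $s$. The expected number of arcs is at most $|Q_L|/s+1$. The expected sum of their diameters is at most $\omega|Q_L|+s$.

Let $H=s+2D+1$ and $j=2\lfloor cL/(8H)\rfloor$, so that $jL=(1+o(1))|Q_L|/H$. Draw $j$ horizontal lines in $Q_L$ with spacing $H$, the lowest at an independent uniform height in $[0,H)$. The points of these lines with abscissa in $\{0,\dots,L\}$ are called \emph{sites}. If $T_L$ passes within distance $D$ of a site, assign to the site one arc that does so. Let $m_1$ be the number of arcs assigned to at least one site, and $m_2$ the number of sites without an arc.

An arc $A$ comes within $D$ of at most one line. It does so with probability at most $(\diam A+2D)/H$ over the choice of the lines. A site without an arc is the center of a quarter disk of radius $D$, contained in $Q_L$, with no point of $\PP$. Therefore
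\[\E m_1\le(\omega+2D/s+o(1))\,jL,\qquad \E m_2\le(e^{-\pi D^2/4}+o(1))\,jL.\]

For each line we build a walk from its first site to its last. At a site without an arc, step to the next site. At a site with arc $A$, jump to $A$, move along $A$, and jump back to the \emph{last} site of the line that has arc $A$; then step to the next site, if there is one. Each arc is used at most once in total, and the jumps and steps have total length at most $(2D+1)m_1+m_2$. Extending a walk to the terminals of $Q_L$ adds at most $cL/4$.

Add two copies of all these new segments to $T_L$. To ensure connectivity, also add a doubled segment from $T_L$ to a terminal. By Fact~\ref{fact:euler},
\[F(Q_L,j)\le\cost(T_L)+3L+2\big(jcL/4+(2D+1)m_1+m_2\big).\]
Since $\E\cost(T_L)=\beta|Q_L|+o(jL)$, we obtain
\[\limsup_{L\to\infty}\frac{\E F(Q_L,j)-\beta|Q_L|}{jL}\le\frac c2+2(2D+1)\Big(\omega+\frac{2D}s\Big)+2e^{-\pi D^2/4}.\]
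Choosing $D$ large, then $\omega$ small, and then $s$ large makes the right side less than $c$. This contradicts~\eqref{eq:assume} and proves Lemma~\ref{lem:free}. \qed

\subsection{Proof of Lemma~\ref{lem:sector}}

We serve $V\cap U$ by ITP with a shortest tour. By Lemmas~\ref{lem:classic} and~\ref{lem:bhh}, this accounts for the integral over $U$ and uses $(|U|/\kappa+o(1))\sqrt n$ routes. It remains to serve one sector $S$ with at most $(|S|/\kappa+\eps)\sqrt n$ routes at cost at most $(\Psi(S)+\eps)\sqrt n$. Couple $V$ with a Poisson process of intensity $n'=n+n^{2/3}$ that contains $V$ a.a.s., and scale all tiles by $1/\sqrt{n'}$.

\paragraph{Decomposition.}
Let $\sigma\in(0,1)$ and $\nu'=(1+\sigma)\nu$. The function $h$ is continuous on $(0,\infty)$, and $rh(\nu'/r)\le\beta r+\nu'$. So for small $\sigma$ we can choose radii $r_1=t_0<\dots<t_J=r_2$ with
\begin{equation}\label{eq:riemann}
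\theta\nu'r_1+\theta\sum_i(t_i-t_{i-1})\,t_i\,\big(h(\nu'/t_i)+\sigma\big)\le\Psi(S)+\eps/2.
\end{equation}
For each $i$, choose a tile with $j_i/B_i\ge\nu'/t_i$ and expected cost per unit area at most $h(\nu'/t_i)+\sigma$.

Cut $S$ into wedges of a small fixed angle $\varphi$. The part of a wedge between radii $t_{i-1}$ and $t_i$ lies in a rectangle of width $t_i\varphi$ and length $t_i-t_{i-1}+O(\varphi^2)$, aligned with the axis of the wedge. Cover this rectangle by $\lceil t_i\varphi\sqrt{n'}/B_i\rceil$ rows of copies of tile $i$, and concatenate the walks along each row. This gives an even number, at least $\nu'\varphi\sqrt n$, of walks from one end of the rectangle to the other.

Next, cut each rectangle crosswise, between tiles, into \emph{slabs} of length at most $\sigma\kappa/(20\max_iB_i)$. The number of slabs in a wedge can be bounded independently of $\varphi$ and $n$. The walks are thereby cut into \emph{pieces}. Assign each customer of the wedge to one piece that visits it. A piece only receives customers from one row of one slab. By the Chernoff bound, a.a.s.\ every piece receives at most $\sigma k/10$ customers.

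\paragraph{Routes.}
Each wedge is served by $m=\lfloor\nu'\varphi\sqrt n/2\rfloor$ routes. In each slab, group the pieces into pairs; there are at least $m$ pairs. Process the slabs one by one. First give one pair to every route, giving heavier pairs to routes with lighter current loads. Then give each remaining pair to a currently lightest route. Both operations preserve the property that any two loads differ by at most $\sigma k/5$.

The wedge has area $\varphi\nu\kappa/2$, so the final average load is a.a.s.\ $(1+o(1))k/(1+\sigma)$. Since $1/(1+\sigma)+\sigma/5<1$, no load exceeds $k$.

A route travels from $O$ to the first slab. It goes outward along one piece of its first pair in each slab, and returns along the other pieces. It traverses each additional pair, out and back, when it reaches the corresponding slab.

\paragraph{Cost.}
Each connection between pieces costs $O(\varphi)$. The total number of pieces is at most $C\sqrt n$, with $C$ independent of $\varphi$. The two depot legs of a route cost $2r_1+O(\varphi)$. By the law of large numbers for the tile costs and by~\eqref{eq:riemann}, the total cost is a.a.s.\ at most $(\Psi(S)+\eps/2+O(\varphi))\sqrt n$. The number of routes is at most $(1+\sigma)|S|\sqrt n/\kappa$. Taking $\sigma$ and then $\varphi$ small completes the proof. \qed

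\subsection{Proof of Theorem~\ref{thm:opt}}

First let $O\in K$. Denote by $\bar\ell(x)$ the length of the part of the ray from $O$ through $x$ that lies in $K$. Up to an arbitrarily small area, $K$ is a union of finitely many sectors with $r_1=0$ and disjoint interiors. In each of them $\nu\le\bar\ell(x)^2/\kappa$. By Lemma~\ref{lem:sector} and the monotonicity of $h$, a.a.s.\ there is a solution with at most $(1/\kappa+o(1))\sqrt n$ routes and cost at most
\begin{equation}\label{eq:rays}
\left(\int_Kh\Big(\frac{\bar\ell(x)^2}{\kappa\,\ell(x)}\Big)dx+o(1)\right)\sqrt n.
\end{equation}
We have $\bar\ell^2\le2$ and $\kappa\big(h(2/(\kappa\ell))-\beta\big)\le2/\ell$, and $2/\ell$ is integrable on $K$. By Lemma~\ref{lem:free} and dominated convergence, the integral in~\eqref{eq:rays} is at most $\beta+\eps/(2\kappa)$ for large $\kappa$.

If $O\notin K$, apply this to the point of $K$ nearest to $O$, and extend each route to $O$ at an additional cost of $2d$. This proves the upper bound.

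For the lower bound, view an optimal solution as one closed walk. By Lemma~\ref{lem:patch}, its length inside $K$ is at least $\TSP(V)-8$. Each of its at least $n/k$ routes has length at least $2d$ outside $K$. Hence $\OPT\ge(\beta+2d/\kappa-o(1))\sqrt n$ a.a.s. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Part~(b) follows from Lemma~\ref{lem:tight} and Theorem~\ref{thm:opt}. The upper bound in~(a) follows from Lemmas~\ref{lem:classic} and~\ref{lem:tight}.

\paragraph{The lower bound in (a).}
Fix a sector $S_0$ of positive area, with angle $\theta$ and radii $r$ and $r+\lambda_0$, where $\lambda_0\le r$. Take $\rho_0$ from Lemma~\ref{lem:free} with $\eps=1/4$. Cut $S_0$ into $q=\lceil3\lambda_0/(\kappa\rho_0)\rceil$ sectors of radial depth $\lambda=\lambda_0/q$. Note that $\lambda\ge\min\{\lambda_0,\kappa\rho_0/6\}$.

Let $S$ be one of these sectors, with inner radius $t$. On $S$ we have $\nu/\ell\le3\lambda/\kappa\le\rho_0$. Using $|S|=\theta\nu\kappa/2$, and the fact that the mean of $\ell$ on $S$ is at least $t+\lambda/2$, we get
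\[\Psi(S)\le\beta|S|+\theta\nu\Big(t+\frac\lambda4\Big),\qquad\int_S\Big(\beta+\frac{2\ell}\kappa\Big)\ge\beta|S|+\theta\nu\Big(t+\frac\lambda2\Big).\]
The two right sides differ by $|S|\lambda/(2\kappa)$. By Lemma~\ref{lem:sector}, a.a.s.
\[\frac{\OPT}{\sqrt n}\le\beta+\frac{2\mu}\kappa-\frac{|S_0|\lambda}{2\kappa}+o(1).\]
The saving is $\Omega(\min\{1,1/\kappa\})$, while $\beta+2\mu/\kappa=O(\max\{1,1/\kappa\})$. Lemma~\ref{lem:tight} gives the claim.

\paragraph{Part (c).}
The function $f(\rho)=h(\rho)-\rho$ is convex and at most $\beta$ on $[0,\infty)$, so it is nonincreasing. Numerically, the integral in~\eqref{eq:strip} is $0.9673\ldots$ at $\rho=3/4$ and $1.5533\ldots$ at $\rho=3/2$. Thus $f(3/4)\le0.218$ and $f(3/2)\le0.054$. Linear interpolation gives
\[h(\rho)\le\rho+0.054+(\beta-0.382)\big(1-\tfrac43\rho\big)_++0.328\,\big(1-\tfrac23\rho\big)_+.\]
We insert this in~\eqref{eq:rays}, where $\rho=\bar\ell^2/(2\ell)$ and $\bar\ell\le1/\sqrt2$. Along a ray, weighted by area, the means of $\rho$, $(1-\frac43\rho)_+$ and $(1-\frac23\rho)_+$ are $\bar\ell$, $(1-\frac23\bar\ell)^2$ and $(1-\frac13\bar\ell)^2$. Moreover,
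\[\int_K\bar\ell=\tfrac32\mu,\qquad\int_K\bar\ell^{\,2}=2\int_K\ell^2=\tfrac13,\qquad\mu=\frac{\sqrt2+\ln(1+\sqrt2)}6=0.38259\ldots\]
So the integral in~\eqref{eq:rays} is at most
\[\tfrac32\mu+0.054+(\beta-0.382)\big(\tfrac{31}{27}-2\mu\big)+0.328\,\big(\tfrac{28}{27}-\mu\big)<0.383\,\beta+0.6963.\]
By Lemma~\ref{lem:tight}, the ratio is a.a.s.\ at least $(\beta+0.3825)/(0.383\,\beta+0.6963)$. This expression increases with $\beta$ and exceeds $1.076$ at $\beta=5/8$. \qed

\subsection{Application to the Sweep Algorithm}

We prove Theorem~\ref{thm:sweep}. For $x\in K$, let $e(x)$ be the length of the part of the segment $Ox$ outside $K$. It depends only on the direction of $x$ from $O$, and it is uniformly continuous in that direction. We have $e(x)\ge d$, with equality on a single ray. Hence $\bar e=\int_Ke$ satisfies $\bar e>d$.

The algorithm forms $\lceil n/(Mk)\rceil=\Theta(\sqrt n)$ groups, whose angular spans add up to at most $2\pi$. So all but $O(n^{1/4})$ groups, containing $o(n)$ customers in total, have span at most $n^{-1/4}$. Consider a route serving a set $S$ within a group of such small span. Its first and last edges have total length at least $\frac2k\sum_{x\in S}(e(x)-o(1))$ outside $K$.

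As before, the solution has length at least $\TSP(V)-8$ inside $K$. For every constant $M$, its cost is therefore a.a.s.\ at least $(\beta+2\bar e/\kappa-o(1))\sqrt n$. Theorem~\ref{thm:opt} with $\eps=\bar e-d$ gives $\OPT\le(\beta+(\bar e+d)/\kappa)\sqrt n$ a.a.s.\ for large $\kappa$. The ratio of the two coefficients is greater than $1$ and does not depend on $M$. \qed

\section{Upper Bound on the Approximation Ratio}

In this section we prove Theorem~\ref{thm:upper}.

\subsection{Structural Analysis}

Fix radii $0=r_0<r_1<\dots<r_p$. For $1\le i\le p$, the \emph{layer} $Z_i=\{x:r_{i-1}\le\ell(x)<r_i\}$ has width $w_i=r_i-r_{i-1}$. Let $Z_\infty=\{x:\ell(x)\ge r_p\}$. For a customer $x\in Z_i$, let $\delta_1(x)\le\delta_2(x)$ be its distances to the two nearest other customers, and put
\[b(x)=\min\{\ell(x)-r_{i-1},\,r_i-\ell(x)\},\qquad g(x)=\frac{\min\{\delta_1(x),b(x)\}+\min\{\delta_2(x),b(x)\}}2.\]

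\begin{theorem}\label{thm:layers}
For every finite set $V$ in the plane and every capacity $k$,
\[\OPT\ge\sum_{i=1}^p\sum_{x\in V\cap Z_i}\left(\frac{2r_{i-1}}k+\min\Big\{\frac{2w_i}k,\,g(x)\Big\}\right)+\sum_{x\in V\cap Z_\infty}\frac{2r_p}k+\TSP(V\cap Z_\infty)-4\pi r_p.\]
\end{theorem}

\begin{proof}
Take a route of an optimal solution, with customer set $S$. We claim that its length inside $Z_i$ is at least
\begin{equation}\label{eq:layer}
\sum_{x\in S:\ \ell(x)\ge r_i}\frac{2w_i}k+\sum_{x\in S\cap Z_i}\min\Big\{\frac{2w_i}k,\,g(x)\Big\}.
\end{equation}
If some $x\in S$ has $\ell(x)\ge r_i$, the route crosses $Z_i$ twice. Its length there is at least $2w_i$, while~\eqref{eq:layer} has at most $k$ terms, each at most $2w_i/k$.

Otherwise the first sum is empty. For each $x\in S\cap Z_i$ and each of the two edges $e$ at $x$, mark the part of $e$ that starts at $x$ and has length $\frac12\min\{\cost(e),b(x)\}$. The marked parts lie in $Z_i$ and do not overlap along the route. An edge to the depot has length $\ell(x)\ge b(x)$, and two edges to customers lead to distinct customers. So the two parts marked at $x$ have total length at least $g(x)$. This proves the claim.

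Now sum~\eqref{eq:layer} over all routes and layers. By Lemma~\ref{lem:patch}, the length of the solution in $Z_\infty$ is at least $\TSP(V\cap Z_\infty)-4\pi r_p$, and we add this as well.
\end{proof}

\subsection{Probabilistic Analysis}

Let $N_1\le N_2$ be the distances from the origin to the two nearest points of $\PP$. Let $Y=(N_1+N_2)/2$ and
\[\psi(a)=\E\min\{a,Y\}.\]
The function $\psi$ is concave, nondecreasing and $1$-Lipschitz, and $\psi(0)=0$. The pair $(N_1,N_2)$ has density $4\pi^2z_1z_2e^{-\pi z_2^2}$ on $\{0<z_1<z_2\}$. With $\Phi(z)=\int_0^ze^{-\pi r^2}dr=\frac12\operatorname{erf}(\sqrt\pi z)$, integration gives $\mathbb P[Y>z]=e^{-4\pi z^2}+4\pi z(\Phi(2z)-\Phi(z))$. Integrating once more,
\[\psi(a)=\Phi(a)+\tfrac14\Phi(2a)+2\pi a^2\big(\Phi(2a)-\Phi(a)\big)+\tfrac a2e^{-4\pi a^2}-ae^{-\pi a^2}.\]
We use the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
$a$&0.208&0.3276&0.3432&0.416&0.6&0.624&0.6552\\\hline
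$\psi(a)\ge$&0.207&0.320&0.334&0.395&0.514&0.526&0.540
\end{tabular}
\end{center}

\begin{lemma}\label{lem:price}
Let $k/\sqrt n\to\kappa\in(0,\infty)$ and $t=2/\kappa$. For fixed radii, define the \emph{price} of a point to be $tr_{i-1}+\psi(tw_i)$ on $Z_i$, and $tr_p+\beta$ on $Z_\infty$. Then a.a.s.
\[\frac{\OPT}{\sqrt n}\ge\int_K\operatorname{price}(x)\,dx-o(1).\]
Moreover, $\OPT/\sqrt n\ge t\mu+0.214-o(1)$ a.a.s.
\end{lemma}

\begin{proof}
Divide the inequality of Theorem~\ref{thm:layers} by $\sqrt n$. The tour term tends to $\beta|K\cap Z_\infty|$ by Lemma~\ref{lem:bhh}, and the radial terms obey the law of large numbers. The variables $\mathbf 1_{x\in Z_i}\min\{tw_i,\sqrt n\,g(x)\}$, for $x\in V$, are bounded and depend only on the customers within distance $O(n^{-1/2})$ of $x$. By Poisson approximation, their mean tends to $|K\cap Z_i|\,\psi(tw_i)$, and the covariance of two of them tends to $0$. Chebyshev's inequality gives the first claim.

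For the second claim, let $w=0.6/t$, and let $r_i=(u+i-1)w$ for $i\ge1$, with $u$ uniform in $(0,1]$. Take enough layers to cover $K$. Let $r(x)$ be the largest element of $(u+\mathbb Z)w$ not exceeding $\ell(x)$. The price of $x$ is at least $t\,r(x)+\psi(0.6)$; in the first layer this holds because $\psi$ is $1$-Lipschitz. The mean of this bound over $u$ is $t\ell(x)-0.3+\psi(0.6)\ge t\ell(x)+0.214$. So some fixed $u$ gives the claim.
\end{proof}

To apply Lemma~\ref{lem:price}, we need to know that few customers are close to the depot.

\begin{lemma}\label{lem:geometry}
For every $O\in\mathbb R^2$, the set $\{z\in K:\ell(z)\le0.78\mu\}$ has area at most $0.37$, and the set $\{z\in K:\ell(z)\le0.26\mu\}$ has area at most $0.08$.
\end{lemma}

\begin{proof}
By symmetry, let $O=(x,y)$ with $y\le x\le1/2$. For $0<u<1$, let $r(u)$ be the radius at which the convex set $C=\{z\in K:\ell(z)\le r(u)\}$ has area $u$.

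Let $C_0$ be the unit disk at the origin intersected with the quadrant $[-\xi,\infty)\times[-\eta,\infty)$. Let $w$, $\lambda_1$ and $\lambda_2$ be the lengths of the circular, vertical and horizontal parts of its boundary. Then $|C_0|=(w+\lambda_1\xi+\lambda_2\eta)/2$. Minkowski's inequality~\cite[Section~7.2]{Schneider} states that $2\sqrt{|C||C_0|}$ is at most the integral, along $\partial C_0$, of the support function of $C-O$ at the outer normal. That support function is at most $r(u)$ in every direction, at most $x$ in direction $(-1,0)$, and at most $y$ in direction $(0,-1)$. Therefore
\begin{equation}\label{eq:mink}
r(u)\ge\frac{2\sqrt{u|C_0|}-\lambda_1x-\lambda_2y}{w}.
\end{equation}
For $u=0.37$ we use nine choices of $C_0$, each on its own region. The coefficients are rounded to four decimals. Rows 1--5 concern $x\ge0.35$, and rows 6--9 concern $x\le0.35$.
\begin{center}\footnotesize
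\begin{tabular}{c|c|c|l|l}
&$(\xi,\eta)$&$(w,\lambda_1,\lambda_2)$&right side of~\eqref{eq:mink}&region\\\hline
1&$(1,1)$&$(2\pi,0,0)$&$.3432$&$y\ge.3$\\
2&$(1,\sqrt2/2)$&$(3\pi/2,0,\sqrt2)$&$.4363-.3001y$&$.2\le y\le.3$\\
3&$(1,1/2)$&$(4\pi/3,0,\sqrt3)$&$.4617-.4135y$&$.1\le y\le.2$\\
4&$(1,0)$&$(\pi,0,2)$&$.4853-.6366y$&$-.2\le y\le.1$\\
5&$(1,-1/2)$&$(2\pi/3,0,\sqrt3)$&$.4552-.8270y$&$y\le-.2$\\\hline
6&$(\sqrt3/2,\sqrt3/2)$&$(4\pi/3,1,1)$&$.4997-.2387(x+y)$&hull of $(.35,.35),(.35,.25),(.3,.3)$\\
7&$(\sqrt3/2,\sqrt2/2)$&$(7\pi/6,1,\sqrt2)$&$.5520-.2728x-.3858y$&hull of $(.3,.3),(.35,.25),(.35,.2),(.2,.2)$\\
8&$(\sqrt3/2,1/2)$&$(\pi,1,\sqrt3)$&$.6045-.3183x-.5513y$&$0\le y\le.2$\\
9&$(0,-1/2)$&$(\pi/3,1/2,\sqrt3/2)$&$.6438-.4775x-.8270y$&$y\le0$
\end{tabular}
\end{center}
We must show that on each region the affine bound is at least $0.78\,\mu(x,y)$.

The function $\mu$ is convex and $1$-Lipschitz. By symmetry, it is nonincreasing in each coordinate up to $1/2$. Explicitly, $\mu(x,y)=\sum I(a,b)$ over $a\in\{x,1-x\}$ and $b\in\{y,1-y\}$, where
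\[I(a,b)=\tfrac16\Big(2ab\sqrt{a^2+b^2}+a^3\arsinh\tfrac b{|a|}+b^3\arsinh\tfrac a{|b|}\Big),\]
and $I(a,b)=0$ if $ab=0$. To within $10^{-4}$, its values are as follows.
\begin{center}\small
\begin{tabular}{c|ccccccc}
$y$&.35&.3&.25&.2&.1&0&$-.2$\\\hline
$\mu(.35,y)$&.4218&.4368&.4560&.4793&.5374&.6094&.7777
\end{tabular}

\medskip
\begin{tabular}{c|cccc}
$y$&.3&.2&.125&0\\\hline
$\mu(y,y)$&.4516&.5337&.6121&.7652
\end{tabular}
\end{center}
In rows 1--5, monotonicity reduces the check to $x=0.35$, and in row 1 to the single point $(0.35,0.3)$. By convexity, it then suffices in every row to check the vertices and the unbounded directions. All required vertices appear in the two tables. At each of them the inequality holds with slack greater than $5\cdot10^{-4}$, which exceeds the rounding errors. The unbounded directions are $(0,-1)$ in rows 5 and 9, and $(-1,-1)$ in row 9. Along them the affine bound grows at rate greater than $0.82$ per unit length, while $0.78\mu$ grows at rate at most $0.78$. Hence $r(0.37)\ge0.78\mu$.

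For $u=0.08$, the bodies $C_0$ of rows 1 and 3 give
\[r(u)\ge0.1595\quad\text{and}\quad r(u)\ge0.1629+0.4134\,(\tfrac18-y),\]
the latter for $y\le1/8$. Also $0.26\,\mu(x,y)\le0.26\,\mu(y,y)\le0.1592+0.26\sqrt2\,(\frac18-y)_+$. Using the first bound when $y\ge1/8$ and the second otherwise, we get $r(0.08)\ge0.26\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By passing to subsequences, we may assume that $k/\sqrt n\to\kappa\in[0,\infty]$. If $\kappa=0$ or $\kappa=\infty$, one of the two terms in Lemma~\ref{lem:classic} dominates, and the ratio is at most $\alpha+o(1)$. So let $0<\kappa<\infty$, and put $\tau=2\mu/\kappa$. Then a.a.s.\ $\ITP(T)\le(\alpha\beta+\tau+o(1))\sqrt n$ for every $\alpha$-approximate tour $T$.

We claim that a.a.s.\ $\OPT/\sqrt n\ge\max_iG_i-o(1)$, where
\begin{align*}
G_0&=\beta,\\
G_1&=0.63\,(\beta+0.78\tau)+0.37\,\psi(0.78\tau),\\
G_2&=0.63\,(\beta+0.78\tau)+0.29\,\big(0.26\tau+\psi(0.52\tau)\big)+0.08\,\psi(0.26\tau),\\
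G_3&=\tau+0.214.
\end{align*}
The bound $G_0$ follows from Lemmas~\ref{lem:classic} and~\ref{lem:bhh}, and $G_3$ is the second claim of Lemma~\ref{lem:price}. For $G_1$, apply Lemma~\ref{lem:price} with the single radius $0.78\mu$. For $G_2$, apply it with the radii $0.26\mu$ and $0.78\mu$. Since $\psi(a)\le a$, the price is nondecreasing in $\ell$. So replacing the areas of the two disks within $K$ by their upper bounds from Lemma~\ref{lem:geometry} can only decrease the integral.

Next we show that, for all $\tau\ge0$,
\begin{equation}\label{eq:final}
\max_iG_i>\frac{\beta+\tau}{1.48}.
\end{equation}
For $\lambda\ge1$ we have $\psi(\lambda a)\le\lambda\psi(a)$, and hence $G_i(\lambda\beta,\lambda\tau)\le\lambda G_i(\beta,\tau)$. It therefore suffices to prove~\eqref{eq:final} for $\beta=0.9212$. The tabulated values of $\psi$ give:
\begin{center}
\begin{tabular}{c|c|ll}
$\tau$&$(\beta+\tau)/1.48$&\multicolumn{2}{c}{lower bounds}\\\hline
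0.44&$<0.9198$&$G_0=0.9212$&$G_1\ge0.9201$\\
0.80&$<1.1630$&$G_1\ge1.1680$&$G_2\ge1.1649$\\
1.26&$<1.4738$&$G_2\ge1.4767$&$G_3=1.4740$
\end{tabular}
\end{center}
The functions $G_1$ and $G_2$ are concave in $\tau$. So $G_1$ proves~\eqref{eq:final} on $[0.44,0.8]$, and $G_2$ proves it on $[0.8,1.26]$. The constant $G_0$ covers $\tau\le0.44$. The function $G_3$, which has slope $1$, covers $\tau\ge1.26$.

Finally, since~\eqref{eq:final} is strict, a.a.s.
\[\frac{\ITP(T)}{\OPT}\le\frac{(\alpha-1)\beta+(\beta+\tau)}{\max_iG_i}+o(1)\le(\alpha-1)+1.48=0.48+\alpha.\]
This completes the proof of Theorem~\ref{thm:upper}. \qed

\end{document}
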